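# Center-of-Mass Correlations in Polymer Blends Beyond the Auxiliary-Site Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading correction to the relation that maps monomer pair correlations in a polymer blend onto those of a mixture of soft colloids. For soft-core blends in a periodic box, anywhere inside the one-phase region, the corrected center-of-mass distribution functions have an error of order $\bar N^{-3/2}$, where $\bar N$ is the invariant degree of polymerization. The relation in current use errs at order $\bar N^{-1}$ even when its monomer input is exact. For incompressible Gaussian chains the correction is explicit and independent of the microscopic cutoff. An exact sum rule, valid for arbitrary interactions, fixes its long-wavelength part from the dependence of chain size on composition.

## I. Introduction

The structure of a polymer blend extends from the monomer to the correlation length of concentration fluctuations, which can far exceed the size of a coil. Simulations reach the larger scales by replacing each chain with a soft particle located at its center of mass (c.o.m.) [1]. When the interactions of these particles are obtained from the c.o.m. pair distribution functions, any error in those functions passes into the mesoscale model.

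Krakoviack, Hansen, and Louis [2] calculated the c.o.m. functions by adding the c.o.m. to the Polymer Reference Interaction Site Model (PRISM) as an auxiliary site with no direct correlations. Yatsenko, Sambriski, and Guenza [3] extended this construction to blends, where it gives

$$
h^{CC}_{\alpha\beta}(k)\approx t_\alpha(k)t_\beta(k)\,h^{mm}_{\alpha\beta}(k),\qquad t_\alpha=\omega^{mC}_\alpha/\omega^{mm}_\alpha . \tag{1}
$$

Here $h^{CC}$ and $h^{mm}$ are the c.o.m. and monomer total correlation functions, and $\omega^{mC}$ and $\omega^{mm}$ are intramolecular form factors. With approximate form factors, Ref. [3] obtained analytical expressions for asymmetric blends.

Later work generalized Eq. (1) to arbitrary molecules [4], restored the Debye form factor and derived effective potentials [5], and treated several blobs per chain [6,7]. All of these developments retain the auxiliary-site assumption. It compares well with simulations [2,3,8], although Ref. [2] observed a small maximum in the c.o.m. structure factor that Eq. (1) misses. To our knowledge, the error of Eq. (1) has not been calculated.

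At the monomer level, systematic corrections to mean-field theory are available. Starting from the screened interaction of Edwards [9], renormalized one-loop theories give the free energy, scattering function, and chain statistics of blends and melts [10–13]. These theories supply inputs to Eq. (1), but they do not treat the correlations between centers of mass.

In this paper we correct the mapping itself. The expansion parameter is the inverse number of chains in a coil volume,

$$
\epsilon=\frac{N}{\rho R_g^3}=6^{3/2}\bar N^{-1/2},
$$

where $N$ is the chain length, $\rho$ the monomer density, and $R_g$ the radius of gyration. The functions $h^{CC}$ are of order $\epsilon$. We show that Eq. (1) fails at order $\epsilon^2$, calculate the missing term, and prove that the remainder is $O(\epsilon^3)$. The proof is for a fixed box and a fixed interaction range, both measured in units of $R_g$. The limits of large volume, zero range, and incompressibility are then taken in the correction term.

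The paper is organized as follows. Section II derives the pair distribution function of two chains with specified conformations. Section III projects it onto the centers of mass and gives the main result. The exact sum rule is obtained in Sec. IV. In Sec. V we evaluate the correction for Gaussian threads, and in Sec. VI we examine its effect on the soft-colloid structure factor. Section VII summarizes the results and their limits.

## II. Molecular Pair Distribution Functions for Asymmetric Polymer Blends

We consider any number of homopolymer species in a periodic box of volume $V=L^3$, with lengths in units of $R_g$. The label $1$ denotes the species $\alpha$ of a chain, its c.o.m. position $\mathbf R_1$, and the offsets $\mathbf u_1(s)$ of its monomers from the c.o.m. The label $2$ refers likewise to a chain of species $\beta$. Without interactions, the offsets have a distribution $p_\alpha$ that is invariant under rotations and inversion and is otherwise arbitrary. The c.o.m. and monomer densities of a chain are

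$$
e_1(\mathbf k)=e^{-i\mathbf k\cdot\mathbf R_1},\qquad m_1(\mathbf k)=\int ds\,e^{-i\mathbf k\cdot[\mathbf R_1+\mathbf u_1(s)]}, \tag{2}
$$

where $\int ds$ is the normalized average over monomers. The ideal form factors are $g_\alpha=\langle|m|^2\rangle_{p_\alpha}$, assumed positive, and $g^C_\alpha=\langle e^*m\rangle_{p_\alpha}$.

Each monomer is smeared by a normalized isotropic function $f\ge0$ whose transform $\hat f(q)=\hat f_1(q/\Lambda)$ vanishes for $q>\Lambda$. The square of any band-limited radial function, once normalized, is an example. If $\bar m_i(\mathbf r)$ is the smeared monomer density of chain $i$, normalized to one, the interaction energy is

$$
\frac{E_{\rm int}}{k_BT}=\frac\epsilon2\sum_{i,j}U_{\alpha_i\alpha_j}\int d\mathbf r\,\bar m_i(\mathbf r)\bar m_j(\mathbf r). \tag{3}
$$

The terms $i=j$ are included. The symmetric matrix $U$ has positive entries but need not be positive definite, so the model can demix. We use the grand canonical ensemble with activities $z_\alpha=\epsilon^{-1}c_\alpha e^{(Uc)_\alpha}$, for which the mean-field chain densities are $c_\alpha/\epsilon$.

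Our only thermodynamic assumption is that this state lies inside the one-phase region of compressible Flory–Huggins theory. That is, on $c+\nu\ge0$ the function

$$
F(\nu)=\sum_\alpha\Big[(c_\alpha+\nu_\alpha)\ln\Big(1+\frac{\nu_\alpha}{c_\alpha}\Big)-\nu_\alpha\Big]+\frac12\nu\cdot U\nu \tag{4}
$$

has a unique global minimum at $\nu=0$, with a positive definite Hessian. Since $F$ grows quadratically on this domain, $F\ge\kappa|\nu|^2$ for some $\kappa>0$.

Relative to an ideal gas of chains with densities $c_\alpha/\epsilon$, the Boltzmann weight is proportional to $\exp(-\int\delta c\cdot U\delta c/2\epsilon)$, where $\delta c_\alpha=\epsilon\sum_{i\in\alpha}\bar m_i-c_\alpha$. Write $U=BB^T-AA^T$ with real matrices $A$ and $B$. Introduce real vector fields $a(\mathbf r)$ and $b(\mathbf r)$ that contain only the finitely many modes $q\le\Lambda$, and set

$$
w=Aa+iBb,\qquad w(1)=\int d\mathbf r\,w_\alpha(\mathbf r)\,\bar m_1(\mathbf r).
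$$

A Hubbard–Stratonovich transformation and the sum over the ideal gas give the weight $e^{-\mathcal A/\epsilon}$, with

$$
\mathcal A=\tfrac12\|a\|^2+\tfrac12\|b\|^2-\int d3\,\big[e^{w(3)}-1-w(3)\big]. \tag{5}
$$

Here $\|\cdot\|$ is the $L^2$ norm on the box and $\int d3=\sum_\gamma c_\gamma\int d\mathbf R_3\int p_\gamma(d\mathbf u_3)$. The integral over $b$ is performed first. The one-chain density and the molecular total correlation function are exactly

$$
n(1)=\frac{c_\alpha p_\alpha}{\epsilon}\langle e^{w(1)}\rangle,\qquad 1+h(1,2)=\frac{\langle e^{w(1)+w(2)}\rangle}{\langle e^{w(1)}\rangle\langle e^{w(2)}\rangle}. \tag{6}
$$

Expansions of this type are classical [9,14]. To control the remainder, we must show that a neighborhood of $w=0$ dominates the complex integral.

At fixed $a$, the integrand is entire in $b$ and has Gaussian decay in horizontal strips. We may therefore shift $b\to b+i\bar b$. Let $\theta=Aa-B\bar b$. Using $\operatorname{Re}e^w\le e^{\operatorname{Re}w}$, and Jensen's inequality for the probability density $\bar m_3$, we find

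$$
\begin{aligned}
\operatorname{Re}\mathcal A&\ge\tfrac12\|b\|^2-\int d\mathbf r\,E\big(a(\mathbf r),\bar b(\mathbf r)\big),\\
E(a,\bar b)&=-\tfrac12|a|^2+\tfrac12|\bar b|^2+\sum_\alpha c_\alpha\big(e^{\theta_\alpha}-1-\theta_\alpha\big).
\end{aligned}\tag{7}
$$

If $\bar b$ has modes above $\Lambda$, we shift by its projection onto $q\le\Lambda$. This leaves $w(3)$ unchanged and does not increase $\|\bar b\|$, so Eq. (7) still holds.

We choose $\bar b$ to minimize $E$ at each point, a local version of the partial saddle point used in field-theoretic simulations [15]. Since $E$ is strictly convex and coercive in $\bar b$, the minimizer $b_*(a)$ is unique and smooth, with $b_*(0)=0$. It satisfies $b_*=B^T\nu$, where $\nu_\alpha=c_\alpha(e^{\theta_\alpha}-1)$. Substitution gives

$$
E(a,b_*)=-\tfrac12|a-A^T\nu|^2-F(\nu)\le-\kappa_1\big(|a|^2+|b_*|^2\big) \tag{8}
$$

for some $\kappa_1>0$. The insertions in Eq. (6) are bounded by $\exp[C(\|a\|+\|b_*\|)]$, uniformly in the conformations. Hence the region $\|a\|>\delta$ is exponentially small in $1/\epsilon$ for any fixed $\delta>0$.

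For $\|a\|\le\delta$ we use instead the linear shift $\bar b=b_*'(0)a$. This changes $E$ only by $O(|a|^4)$, so for small $\delta$,

$$
\operatorname{Re}\mathcal A\ge\kappa_2\big(\|a\|^2+\|b\|^2\big)\quad\text{for all }b .
$$

The same bound holds for the quadratic part of $\mathcal A$, and $|e^w|$ is bounded on this contour. We now rescale both fields by $\sqrt\epsilon$ and expand. Each Taylor remainder is bounded by the next power of $\sqrt\epsilon$ times a polynomial and a fixed Gaussian, and odd powers integrate to zero. The loop expansion of Eq. (6) is therefore asymptotic to every order, uniformly in the positions and conformations of the two chains.

A linear shift does not alter the Gaussian covariance of $w$. The lines of the expansion are thus $-\epsilon W$, where

$$
W(1,2)=\frac1V\sum_{\mathbf q}G_{\alpha\beta}(q)\,m_1(\mathbf q)m_2^*(\mathbf q),\qquad G=\big(1+\hat f^2U\,cg\big)^{-1}\hat f^2U, \tag{9}
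$$

and $cg=\operatorname{diag}(c_\alpha g_\alpha)$. Each vertex has at least three legs and weight $\epsilon^{-1}\int d3$. A connected graph with $j$ external legs and $l$ loops is of order $\epsilon^{j+l-1}$.

By translation invariance, $\langle w(1)\rangle$ does not depend on the conformation. The true distribution of conformations is then

$$
P_\alpha=p_\alpha\Big\{1-\frac\epsilon2\big[W(1,1)-\langle W(1,1)\rangle_{p_\alpha}\big]+O(\epsilon^2)\Big\}. \tag{10}
$$

For the pair function, $\ln(1+h)$ is the sum of the mixed cumulants of $w(1)$ and $w(2)$. Through order $\epsilon^2$ only the covariance $K(1,2)=-\epsilon W(1,2)+O(\epsilon^2)$ and the third cumulants contribute. The latter enter with a factor $1/2$, and the one with two legs on chain 1 equals $-\epsilon^2\int d3\,W(1,3)^2W(3,2)+O(\epsilon^3)$. Exponentiating, we obtain

$$
\begin{aligned}
h(1,2)=K(1,2)+\frac{\epsilon^2}{2}\Big[&W(1,2)^2-\int d3\,W(1,3)^2W(3,2)\\
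&-\int d3\,W(1,3)W(3,2)^2\Big]+O(\epsilon^3).
\end{aligned}\tag{11}
$$

We leave $K$ unexpanded. All that will be needed is that, by its definition, it is exactly linear in $m_1$ and in $m_2$.

## III. Center-of-Mass Distribution Functions Beyond the Auxiliary-Site Approximation

For two single-chain densities $\varphi$ and $\varphi'$ at wave vector $\mathbf k$, define

$$
H_{\alpha\beta}[\varphi,\varphi']=\int d\mathbf R_2\,\big\langle\varphi_1^*\,h(1,2)\,\varphi'_2\big\rangle_{P_\alpha P_\beta}. \tag{12}
$$

Then $h^{CC}=H[e,e]$ and $h^{mm}=H[m,m]$. The true form factors are $\omega^{mC}_\alpha=\langle e^*m\rangle_{P_\alpha}$ and $\omega^{mm}_\alpha=\langle|m|^2\rangle_{P_\alpha}$.

The ratio $t_\alpha$ in Eq. (1) is the coefficient of the orthogonal projection of $e$ onto $m$. The residual $\psi=e-t_\alpha m$ obeys

$$
\int d\mathbf R_1\,\langle\psi_1^*(\mathbf k)\,m_1(\mathbf q)\rangle_{P_\alpha}=0\quad\text{for every }\mathbf q . \tag{13}
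$$

For $\mathbf q\ne\mathbf k$ this follows from translation invariance, and for $\mathbf q=\mathbf k$ from the definition of $t_\alpha$. Writing $e=t_\alpha m+\psi$ gives the exact decomposition

$$
\begin{aligned}
h^{CC}_{\alpha\beta}&=t_\alpha t_\beta h^{mm}_{\alpha\beta}+\Delta_{\alpha\beta},\\
\Delta_{\alpha\beta}&=H_{\alpha\beta}[\psi,\psi]+t_\beta H_{\alpha\beta}[\psi,m]+t_\alpha H_{\alpha\beta}[m,\psi].
\end{aligned}\tag{14}
$$

By Eq. (13), $\psi_1$ annihilates every part of $h(1,2)$ that is linear in $m_1$, and similarly for chain 2. In particular, $K$ drops out of $\Delta$ together with all its loop corrections. The error of Eq. (1) comes entirely from terms in which a chain interacts with its surroundings at least twice.

In the terms of Eq. (11) that remain, we may replace $P_\alpha$ by $p_\alpha$ and $t_\alpha$ by $t^0_\alpha=g^C_\alpha/g_\alpha$. To see this, let $\psi^0=e-t^0_\alpha m$. Then

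$$
(t_\alpha-t_\alpha^0)\,\omega_\alpha^{mm}=\big\langle\psi^0m^*\,(P_\alpha/p_\alpha-1)\big\rangle_{p_\alpha}.
$$

Equation (10) and the Cauchy–Schwarz inequality show that $\psi$ and $t_\alpha m$ change by $O(\epsilon)$ in root mean square, uniformly in $\mathbf k$. The replacement therefore costs $O(\epsilon^3)$ in $\Delta$.

Let $\mathbf q=\mathbf k/2+\mathbf Q$ and $\mathbf p=\mathbf k/2-\mathbf Q$, and introduce the ideal-chain averages

$$
\begin{aligned}
\Gamma_\alpha&=\langle m^*(\mathbf k)m(\mathbf q)m(\mathbf p)\rangle_{p_\alpha},\qquad \Gamma^C_\alpha=\langle e^*(\mathbf k)m(\mathbf q)m(\mathbf p)\rangle_{p_\alpha},\\
T_\alpha&=\Gamma^C_\alpha-t^0_\alpha\Gamma_\alpha .
\end{aligned}\tag{15}
$$

They are real by inversion symmetry. Only the term $W^2$ of Eq. (11) contributes to $H[\psi,\psi]$. That term and the first integral contribute to $H[\psi,m]$, where they combine into the factor

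$$
\Pi_{\gamma\beta}(k)=\delta_{\gamma\beta}-c_\gamma G_{\gamma\beta}(k)g_\beta(k).
$$

Inserting Eq. (9) and writing $\int_{\mathbf Q}$ for $V^{-1}\sum_{\mathbf q}$, we find

$$
\begin{aligned}
\Delta^{(2)}_{\alpha\beta}(\mathbf k)=\frac{\epsilon^2}{2}\int_{\mathbf Q}\Big\{&G_{\alpha\beta}(q)G_{\alpha\beta}(p)\,T_\alpha T_\beta\\
&+t^0_\beta T_\alpha\sum_\gamma G_{\alpha\gamma}(q)G_{\alpha\gamma}(p)\,\Gamma_\gamma\Pi_{\gamma\beta}(k)\\
&+t^0_\alpha T_\beta\sum_\gamma G_{\beta\gamma}(q)G_{\beta\gamma}(p)\,\Gamma_\gamma\Pi_{\gamma\alpha}(k)\Big\}.
\end{aligned}\tag{16}
$$

This establishes our main result. *For the model of Eq. (3) in the one-phase region, with $L$, $\Lambda$, $U$, $c_\alpha$, and $p_\alpha$ fixed,*

$$
\boxed{\,h^{CC}_{\alpha\beta}(\mathbf k)=t_\alpha t_\beta\,h^{mm}_{\alpha\beta}(\mathbf k)+\Delta^{(2)}_{\alpha\beta}(\mathbf k)+O(\epsilon^3)\,} \tag{17}
$$

*as $\epsilon\to0$, uniformly in $\mathbf k$.*

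The first term contains the true monomer functions, which may come from a simulation or from one-loop theory. The second requires only ideal-chain averages and the screened interaction $G$. No closure or fitted parameter enters.

The estimate also holds in real space in the root-mean-square sense. Densities at different $\mathbf k$ are orthogonal, so Bessel's inequality applies to the remainder of Eq. (11), while the explicit terms involve only $k\le2\Lambda$.

The derivation uses only the boundedness, inversion symmetry, and translation covariance of $e$. Replacing $e$ by the normalized density of blob centers gives the corresponding correction to the blob-averaged mapping of Refs. [6,7].

## IV. Long-Wavelength Limit and Composition Dependence of Chain Size

Equation (14) holds for any interactions, including hard cores, and at small $k$ it can be evaluated without expanding in $\epsilon$. Consider an infinite, homogeneous, isotropic phase with inversion symmetry. We assume that the chains have finite fourth moments, and that $|h(1,2)|$ is integrable with a weight of fourth order in the separation and the chain sizes.

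Let $\mathsf M=\int ds\,\mathbf u\mathbf u$ be the gyration tensor, and let $\mathcal R_\alpha^2=\langle\operatorname{tr}\mathsf M\rangle_{P_\alpha}$ be the true mean-square radius of gyration. Since $\int ds\,\mathbf u=0$,

$$
m=e\,\big[1-\tfrac12\mathbf k\cdot\mathsf M\mathbf k+O(k^3)\big],\qquad t_\alpha=1+\tfrac16k^2\mathcal R_\alpha^2+O(k^4).
$$

It follows that

$$
\psi=e\,\big[\tfrac12\mathbf k\cdot\mathsf M\mathbf k-\tfrac16k^2\mathcal R_\alpha^2+O(k^3)\big]. \tag{18}
$$

Thus $H[\psi,\psi]=O(k^4)$. Isotropy reduces the tensor to its trace, and inversion removes odd orders, so

$$
H_{\alpha\beta}[\psi,m]=\frac{k^2}{6}\int d\mathbf R_2\,\big\langle(\operatorname{tr}\mathsf M_1-\mathcal R_\alpha^2)\,h(1,2)\big\rangle+O(k^4).
$$

The Kirkwood–Buff identity [16], applied to a chain of given conformation, reads

$$
\frac{\partial\ln n(1)}{\partial\ln z_\beta}=\delta_{\alpha\beta}+n_\beta\int d\mathbf R_2\,\langle h(1,2)\rangle_{P_\beta},
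$$

where $n_\beta$ is the density of chains of species $\beta$. The integral in $H[\psi,m]$ is therefore $n_\beta^{-1}\partial\mathcal R_\alpha^2/\partial\ln z_\beta$, and we obtain the exact sum rule

$$
\Delta_{\alpha\beta}(k)=\frac{k^2}{6}\left[\frac1{n_\beta}\frac{\partial\mathcal R_\alpha^2}{\partial\ln z_\beta}+\frac1{n_\alpha}\frac{\partial\mathcal R_\beta^2}{\partial\ln z_\alpha}\right]+O(k^4). \tag{19}
$$

For an incompressible binary blend, let $\phi_A=\phi$ and $\phi_B=1-\phi$ be the volume fractions, and set $\eta_A=1$, $\eta_B=-1$. Then $n_\beta^{-1}\partial\phi/\partial\ln z_\beta=\eta_\beta V\langle\delta\phi^2\rangle/\phi_\beta$, and

$$
\Delta_{\alpha\beta}(k)=\frac{k^2}{6}V\langle\delta\phi^2\rangle\left[\frac{\eta_\beta}{\phi_\beta}\frac{d\mathcal R_\alpha^2}{d\phi}+\frac{\eta_\alpha}{\phi_\alpha}\frac{d\mathcal R_\beta^2}{d\phi}\right]+O(k^4). \tag{20}
$$

Equation (1) is exact at $k=0$, but it gives the wrong second moment of $h^{CC}_{\alpha\alpha}(r)$ whenever the size of the $\alpha$ chains depends on composition. This error is proportional to the concentration fluctuations, so it is amplified as the blend approaches demixing.

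## V. Gaussian Threads and the Incompressible Limit

We now specialize to continuous Gaussian chains with lengths $N_\alpha$, segment lengths $\sigma_\alpha$, and ideal radii $R_{g\alpha}^2=N_\alpha\sigma_\alpha^2/6$. With species $A$ as the reference, we set

$$
v_\alpha=\frac{N_\alpha}{N},\qquad c_\alpha=\frac{\phi_\alpha}{v_\alpha},\qquad U_{\alpha\beta}=v_\alpha v_\beta\big[\zeta+X(1-\delta_{\alpha\beta})\big], \tag{21}
$$

where $X=\chi N$ and $\zeta$ is a reduced compression modulus. We assume $\chi<\chi_s=(2\phi_AN_A)^{-1}+(2\phi_BN_B)^{-1}$. In Eq. (16) we take $L\to\infty$, then $\Lambda\to\infty$, and finally $\zeta\to\infty$.

We first calculate the single-chain functions, measuring wave vectors for the moment in units of $R_{g\alpha}^{-1}$. Let $x=k^2$, $y=Q^2$, and $\mu=\hat{\mathbf k}\cdot\hat{\mathbf Q}$. The ideal form factors are the familiar ones,

$$
g(x)=\frac{2(e^{-x}-1+x)}{x^2},\qquad g^C(x)=e^{-x/12}\int_{-1/2}^{1/2}dz\,e^{-xz^2}. \tag{22}
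$$

Summing over the six orderings of three monomers gives

$$
\Gamma=-g[k^2,q^2]-g[q^2,p^2]-g[p^2,k^2],\qquad g[x,x']=\frac{g(x)-g(x')}{x-x'}. \tag{23}
$$

For $\Gamma^C$, place the two monomers at contour positions $s_1,s_2\in[0,1]$. The Gaussian average is then

$$
\exp\Big[-\int_0^1ds\,\big|\mathbf q\,\mathbb 1_{s>s_1}+\mathbf p\,\mathbb 1_{s>s_2}-s\mathbf k\big|^2\Big].
$$

With $\ell=|s_2-s_1|$ and $z=(s_1+s_2-1)/2$, this yields

$$
\Gamma^C=2\int_0^1d\ell\int_{|z|<(1-\ell)/2}dz\,\exp\Big[-\frac{x}{12}(1-3\ell+3\ell^2)-xz^2-y\ell+2z\ell\,\mathbf k\cdot\mathbf Q\Big]. \tag{24}
$$

At large $y$ we expand Eq. (23) directly and Eq. (24) about $\ell=0$:

$$
\begin{aligned}
\Gamma&=\frac{2g}{y}+\frac{xg\,(\frac32+2\mu^2)-2}{y^2}+O(y^{-3}),\\
\Gamma^C&=\frac{2g^C}{y}+\frac{\frac12xg^C-2e^{-x/3}+4\mu^2(g^C-e^{-x/3})}{y^2}+O(y^{-3}).
\end{aligned}\tag{25}
$$

The leading terms cancel in $T$, leaving

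$$
T=\frac{2t^0-2e^{-x/3}-xg^C+\mu^2\big(4g^C-4e^{-x/3}-2xg^C\big)}{y^2}+O(y^{-3}). \tag{26}
$$

The angular average of the numerator is $-\frac49x\Psi(x)$, where

$$
\Psi(x)=\frac{3}{4x}\Big[10e^{-x/3}+(5x-4)g^C-6t^0\Big],\qquad\Psi(0)=1. \tag{27}
$$

At small $k$, Eq. (18) gives $T\simeq\frac12\operatorname{Cov}(\mathbf k\cdot\mathsf M\mathbf k,|m(\mathbf Q)|^2)$. For centered Gaussian variables, $\operatorname{Cov}(Z^2,e^{iZ'})=-\langle ZZ'\rangle^2e^{-\langle Z'^2\rangle/2}$. For each Cartesian component of the chain,

$$
\int ds\,\big\langle u(s)\,[u(s_2)-u(s_1)]\big\rangle^2=4\ell^2\Big(\frac14-z^2-\frac\ell6\Big).
$$

Integrating over $z$, we find

$$
\begin{aligned}
&\operatorname{Cov}(\mathbf k\cdot\mathsf M\mathbf k,|m(\mathbf Q)|^2)=-2x\mu^2\tau(y),\\
&\tau(y)=\frac y3\int_0^1d\ell\,\ell^2(1-\ell)(2-\ell^2)e^{-y\ell}=\frac{4}{3y^2}+O(y^{-3}).
\end{aligned}\tag{28}
$$

From here on, a species index means that these functions are evaluated at $x_\alpha=k^2R_{g\alpha}^2$ and $y_\alpha=Q^2R_{g\alpha}^2$.

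We next take the limits. As $L\to\infty$, the sum in Eq. (16) becomes $\int d^3Q/(2\pi)^3$. At fixed large $\zeta$, the matrix $(cg)^{-1}+\hat f^2U$ is uniformly positive definite, so $G$ is bounded uniformly in $\Lambda$. The integrand is then $O(Q^{-6})$, and dominated convergence allows us to set $\hat f=1$.

Write $G_{\alpha\beta}=v_\alpha v_\beta\mathcal G_{\alpha\beta}$ and $\Omega_\alpha=\phi_\alpha v_\alpha g_\alpha$. Equation (9) gives

$$
\begin{aligned}
&\mathcal G_{AA}=\frac{\zeta-X(2\zeta+X)\Omega_B}{D},\qquad\mathcal G_{AB}=\frac{\zeta+X}{D},\\
&D=1+\zeta(\Omega_A+\Omega_B)-X(2\zeta+X)\Omega_A\Omega_B,
\end{aligned}\tag{29}
$$

and $\mathcal G_{BB}$ follows by exchanging the species. As $\zeta\to\infty$,

$$
\mathcal G_{\alpha\beta}\to\frac{\delta_{\alpha\beta}}{\Omega_\alpha}-\frac{\eta_\alpha\eta_\beta S}{\Omega_\alpha\Omega_\beta},\qquad S^{-1}=\Omega_A^{-1}+\Omega_B^{-1}-2X, \tag{30}
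$$

and $\Pi_{\gamma\beta}=\eta_\gamma\eta_\beta S/(\phi_\beta v_\gamma g_\gamma)+O(1/\zeta)$.

To pass to this limit under the integral, we need bounds that are uniform in $\zeta$. Because $\chi<\chi_s$, for large $\zeta$ the determinant obeys $D\ge1+\kappa_3\zeta(\Omega_A+\Omega_B)$ with $\kappa_3>0$. This controls bounded $Q$.

At large $q$, we have $\Omega_A+\Omega_B=\kappa_0/q^2+O(q^{-4})$, with $\kappa_0=2\sum_\gamma\phi_\gamma v_\gamma/R_{g\gamma}^2$. Hence

$$
\mathcal G_{\alpha\beta}(q)=J(q)+O(1),\qquad J(q)=\big(\zeta^{-1}+\kappa_0/q^2\big)^{-1}\le q^2/\kappa_0 .
$$

As a function of $q^2$, $J$ has first derivative $O(1)$ and second derivative $O(q^{-2})$. Terms linear in $\mathbf k\cdot\mathbf Q$ cancel between $\mathbf q$ and $\mathbf p$, so that, uniformly in $\zeta$,

$$
\mathcal G_{\alpha\gamma}(q)\mathcal G_{\alpha\gamma}(p)=J(Q)^2+O(Q^2). \tag{31}
$$

By Eqs. (26) and (31), the first integrand in Eq. (16) is $O(Q^{-4})$ and its integral has a finite limit. The integrals that multiply $\Pi$ are $O(\zeta^{1/2})$, so the $O(1/\zeta)$ part of $\Pi$ drops out. The second term of Eq. (16) becomes $\epsilon S\,\eta_\beta t^0_\beta\Theta_\alpha/\phi_\beta$, where

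$$
\Theta_\alpha=\frac{\epsilon v_\alpha^2}{2}\int_{\mathbf Q}T_\alpha Y_\alpha,\qquad Y_\alpha(\mathbf k,\mathbf Q)=\sum_\gamma\eta_\gamma v_\gamma\,\mathcal G_{\alpha\gamma}(q)\mathcal G_{\alpha\gamma}(p)\frac{\Gamma_\gamma}{g_\gamma(k)}. \tag{32}
$$

At large $Q$, Eqs. (25) and (31) give

$$
Y_\alpha=\frac{12J(Q)^2}{NQ^2}\left(\frac1{\sigma_A^2}-\frac1{\sigma_B^2}\right)+O(1). \tag{33}
$$

If $\sigma_A=\sigma_B$, then $\Theta_\alpha$ converges as it stands, for any chain lengths. Otherwise it grows as $\zeta^{1/2}$.

This growth can be absorbed into a measurable quantity, in the spirit of the renormalization of segment lengths in Refs. [11,13]. Equations (10) and (28) give, to first order,

$$
\mathcal R_\alpha^2=R_{g\alpha}^2\Big[1+\epsilon v_\alpha^2\int_{\mathbf Q}\mathcal G_{\alpha\alpha}(Q)\,\tau_\alpha\Big].
$$

Since $d\mathcal G=-\mathcal G\,d\Omega\,\mathcal G$, we have $d\mathcal G_{\alpha\alpha}/d\phi=-Y_\alpha(0,\mathbf Q)$. To the same order,

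$$
\frac{d\mathcal R_\alpha^2}{d\phi}=-\epsilon v_\alpha^2R_{g\alpha}^2\int_{\mathbf Q}\tau_\alpha Y_\alpha(0,\mathbf Q). \tag{34}
$$

Adding and subtracting this expression in Eq. (32) yields

$$
\Theta_\alpha=\frac{k^2}{6}\Psi(x_\alpha)\frac{d\mathcal R_\alpha^2}{d\phi}+\frac{\epsilon v_\alpha^2}{2}\int_{\mathbf Q}\Big[T_\alpha Y_\alpha(\mathbf k,\mathbf Q)+\frac{x_\alpha}{3}\Psi(x_\alpha)\,\tau_\alpha Y_\alpha(0,\mathbf Q)\Big]. \tag{35}
$$

By Eqs. (26)–(28) and (33), the leading large-$Q$ terms in the bracket cancel on angular averaging. What remains is $O(Q^{-4})$ uniformly in $\zeta$, so the integral converges to its value with the incompressible propagator of Eq. (30).

Collecting terms, the correction for an incompressible blend is

$$
\boxed{\;
\begin{aligned}
\Delta^{(2)}_{\alpha\beta}(k)={}&\frac{\epsilon^2v_\alpha^2v_\beta^2}{2}\int_{\mathbf Q}\mathcal G_{\alpha\beta}(q)\mathcal G_{\alpha\beta}(p)\,T_\alpha T_\beta\\
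&+\epsilon S(k)\left[\frac{\eta_\beta t^0_\beta}{\phi_\beta}\Theta_\alpha+\frac{\eta_\alpha t^0_\alpha}{\phi_\alpha}\Theta_\beta\right].
\end{aligned}\;}\tag{36}
$$

For equal segment lengths, Eq. (36) depends only on the parameters of mean-field theory and on $\bar N$. For unequal segment lengths, the only additional inputs are the two slopes $d\mathcal R_\alpha^2/d\phi$.

There is an independent check on this calculation. As $k\to0$, we have $T_\alpha\simeq-x_\alpha\mu^2\tau_\alpha$, so the $k^2$ term of the bracket in Eq. (35) averages to zero. Since $\epsilon S(0)=V\langle\delta\phi^2\rangle$ at leading order, Eq. (36) reproduces the exact sum rule, Eq. (20).

## VI. Soft-Colloid Structure Factor of Symmetric Blends and Melts

To see what the correction does to the mesoscale fluid, we take $N_A=N_B$ and $\sigma_A=\sigma_B$ at arbitrary composition. The Bhatia–Thornton density structure factor [17] of the soft colloids is

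$$
S^{\rho\rho}(k)=1+\epsilon^{-1}\sum_{\alpha\beta}\phi_\alpha\phi_\beta h^{CC}_{\alpha\beta}(k).
$$

The terms of Eq. (36) that contain $\Theta$ cancel in this sum, because $\eta_A+\eta_B=0$. Equation (30) becomes

$$
\mathcal G_{\alpha\beta}=\frac{1-\lambda\,d_\alpha d_\beta}{g},\qquad\lambda=\frac{(\chi/\chi_s)g}{1-(\chi/\chi_s)g},\qquad d_\alpha=\frac{\eta_\alpha\sqrt{\phi_A\phi_B}}{\phi_\alpha}.
$$

Using $\sum\phi_\alpha d_\alpha=0$ and $\sum\phi_\alpha d_\alpha^2=1$, the contribution missing from Eq. (1) is

$$
\delta S^{\rho\rho}(k)=\frac\epsilon2\int_{\mathbf Q}\frac{1+\lambda(q^2)\lambda(p^2)}{g(q^2)g(p^2)}\,T^2 . \tag{37}
$$

The function $\lambda$ has one sign, so the integrand is nonnegative. Moreover, the coefficient of $\mu^2$ in Eq. (26) equals

$$
-2xe^{-x/12}\int_{-1/2}^{1/2}dz\,(1-4z^2)e^{-xz^2}<0,
$$

so $T$ does not vanish identically for any $k>0$.

We conclude that *$\delta S^{\rho\rho}(k)>0$ for every $k>0$, every composition, and every $\chi<\chi_s$.* For each such $k$, the coefficient in Eq. (16) is therefore nonzero once $L$, $\Lambda$, and $\zeta$ are large enough. The error of Eq. (1) is then exactly of order $\epsilon^2$, and no improvement of its monomer input can remove it. In real space the correction is positive at $r=0$, so Eq. (1) makes the correlation hole too deep at complete overlap.

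The correction also changes the behavior at large $k$. In an incompressible melt, $h^{mm}=-\epsilon\,\omega^{mm}$, and Eq. (1) predicts

$$
S^{\rho\rho}=1-\frac{(\omega^{mC})^2}{\omega^{mm}}\le1
$$

whatever the chain statistics. For ideal chains the deficit decays as $(\pi/2)e^{-x/6}$.

To compare this with Eq. (37), rewrite the exponent in Eq. (24) as

$$
-\frac x{48}-\frac x4\Big(\ell-\frac12\Big)^2-|z\mathbf k-\ell\mathbf Q|^2-\ell(1-\ell)Q^2 .
$$

At fixed $\mathbf Q$ and large $x$, Laplace's method gives

$$
\Gamma^C\simeq\frac{4\pi}{x}\,e^{-x/48}\,e^{-Q_\perp^2/2-Q_\parallel^2/4},
$$

where the components of $\mathbf Q$ are taken relative to $\mathbf k$. The term $t^0\Gamma=O(\sqrt x\,e^{-x/12})$ is negligible. Also $g(q^2)g(p^2)\simeq64/x^2$ and $\lambda\to0$. Fatou's lemma applied to Eq. (37) then yields

$$
\liminf_{x\to\infty}\;e^{x/24}\,\delta S^{\rho\rho}\ge\frac{\sqrt{2\pi}}{64}\,\epsilon . \tag{38}
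$$

The positive correction decays more slowly than the negative leading term, because two monomers locate the c.o.m. more precisely than one does. The sum of the two terms therefore rises above one at large $k$, which Eq. (1) cannot do.

Balancing the asymptotic forms places the crossing near $x=8\ln(16\sqrt{2\pi}/\epsilon)$, or $kR_g\approx5$ for $\epsilon\approx2$, a value typical of the samples in Ref. [3]. This location is only an estimate, since such an $\epsilon$ is not small. It is qualitatively consistent with the maximum near $kR_g\simeq4$ that Ref. [2] found in simulations of polymer solutions and attributed to the auxiliary-site assumption.

## VII. Conclusions

We have extended the mapping of polymer blends onto soft colloids by one order in $\bar N^{-1/2}$. Equation (17) lowers the error of the c.o.m. distribution functions from $O(\bar N^{-1})$ to $O(\bar N^{-3/2})$, for any number of homopolymer species of arbitrary architecture. For incompressible Gaussian blends, Eq. (36) gives the correction in terms of convergent integrals over explicit single-chain functions. Its $k^2$ term is fixed by Eq. (19), which holds without any expansion in $\bar N$.

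The remainder in Eq. (17) has been bounded at fixed box size, interaction range, and compressibility. We have not shown that the bound is uniform in these parameters or near a phase boundary. Applying Eq. (36) to melts with monomer-scale interactions therefore involves the same exchange of limits as the renormalized one-loop theory [10–12]. We have made no new comparison with simulation. Equations (20) and (37) can be tested on existing trajectories by measuring the two sides of Eq. (1) separately.
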